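\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}\,}
\def\F{{\mathcal F}}
\def\Pj{{\mathcal P}}
\def\Var{\mathop{\rm Var}}

\begin{document}

\begin{center}
{\LARGE A short proof for kernel entropy estimation\\[4pt] of linear processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $\{X_n\}$ be a short memory linear process with bounded marginal density $f$. Sang, Sang and Xu (2018) obtained a bias bound, a linear approximation and a central limit theorem for the estimator
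\[
\frac{2}{n(n-1)h_n}\sum_{1\le i<j\le n}K\Big(\frac{X_i-X_j}{h_n}\Big)
\]
of $\int_\R f^2(x)\,dx$. We give a short proof of their theorem by centering the point mass at each observation at its conditional density a fixed number of steps earlier. Apart from $O(n)$ terms near the diagonal, the degenerate part of the estimator then consists of a sum of nearly orthogonal variables and an integrated product of two ordinary partial sums. No expansion into mixed moments of four projections is needed. The argument also removes one term from the original mean square bound, and it gives the same rate in $L^1$ under a weaker condition on the innovations.

\vskip.2cm\noindent{\bf Keywords}: linear process, quadratic functional, kernel estimator, conditional density, martingale difference
\end{abstract}

\section{Introduction}

The quadratic R\'enyi entropy of a density $f$ is $-\ln\int_\R f^2(x)\,dx$, so estimating it amounts to estimating a quadratic functional. Given observations $X_1,\dots,X_n$ with density $f$, a kernel $K$ and a bandwidth $h_n$, the usual estimator of this functional is
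\[
T_n(h_n)=\frac{2}{n(n-1)h_n}\sum_{1\le i<j\le n}K\Big(\frac{X_i-X_j}{h_n}\Big).
\]
Kernel methods for independent data go back to Hall and Marron (1987) and Bickel and Ritov (1988), and Gin\'e and Nickl (2008) proved that $T_n(h_n)$ attains the optimal rates. K\"allberg, Leonenko and Seleznjev (2014) considered $m$-dependent data. Here the observations come from a linear process
\begin{equation}\label{lp}
X_n=\sum_{i=0}^\infty a_i\varepsilon_{n-i},
\end{equation}
with real coefficients $a_i$ and i.i.d.\ real innovations $\{\varepsilon_i:i\in\Z\}$. The series is assumed to converge in distribution, which for independent summands is the same as almost surely. Hsing and Wu (2004) studied $U$-statistics of linear processes with a kernel that does not depend on $n$.

The basic result on $T_n(h_n)$ for the model (\ref{lp}) is Theorem 2.1 of Sang, Sang and Xu (2018). Its difficulty lies in the degenerate part of the Hoeffding decomposition. The original proof treats finite and infinite moving averages separately. In the infinite case it expands both observations of each pair into martingale projections, squares the sum, and sorts the resulting products of four projections by the relative positions of their indices. Xiong and Xu (2024) obtained an $L^1$ bound under a weaker tail condition and some extra smoothness. They mollify the kernel, use two lemmas of the earlier paper, and again estimate products of four projections case by case.

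We avoid these expansions by cutting each observation only once. Let $f_j$ be the conditional density of $X_j$ given the innovations up to time $j-p$, for a suitable fixed $p$, and write the point mass at $X_j$ as
\begin{equation}\label{split}
\delta_{X_j}=f+\mu_j+\rho_j,\qquad \mu_j=\delta_{X_j}-f_j,\qquad \rho_j=f_j-f .
\end{equation}
The measure $\mu_j$ is rough but conditionally centered, so the pairs $(\mu_i,\mu_j)$ are handled by orthogonality, as for independent data. The function $\rho_j$ carries the memory but has an integrable Fourier transform. In the pairs containing a $\rho_j$ we can therefore put the diagonal $i=j$ back. The double sum then factors, and the Cauchy--Schwarz inequality suffices. The same estimates bound the bias, so no separate covariance lemma is required.

Several ingredients are borrowed. Splitting a kernel sum into a martingale and a conditional density term is the method of Wu and Mielniczuk (2002) for density estimation. The formula for the projections of $e^{\iota\lambda X_j}$, and the use of two nonzero coefficients to get an integrable characteristic function, are in Sang, Sang and Xu (2018). Both that paper and Xiong and Xu (2024) set aside the pairs near the diagonal. Lemma \ref{lma1} below is standard; see Hannan (1979) and Wu (2007, Theorem 1). Our contribution is to apply (\ref{split}) in both arguments of the $U$-statistic and to factor the smooth part. We prove all of these ingredients. Besides textbook facts, only Burkholder's inequality and the martingale central limit theorem are quoted.

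We write $\iota=\sqrt{-1}$, and $\phi$ and $\phi_\varepsilon$ for the characteristic functions of $X_1$ and $\varepsilon_1$. An integrable function $g$ is identified with the measure $g(x)\,dx$, and $\widehat\nu(\lambda)=\int_\R e^{\iota\lambda x}\nu(dx)$ for a finite signed measure $\nu$. Norms of random variables are written $\|Z\|_s=(\E|Z|^s)^{1/s}$, and norms of functions on $\R$ are written $\|g\|_{L^s}$. The constant $c$ may differ between occurrences. It may depend on the model, $K$ and $\sup_nh_n$, but never on $n$, $\lambda$ or a summation index.

Section \ref{main} states the theorem and compares it with the earlier ones. Section \ref{example} has two examples, and Section \ref{proofs} contains the proof.

\section{Main results}\label{main}

As in Sang, Sang and Xu (2018), $K$ is bounded and symmetric, $\int_\R K(x)\,dx=1$, $\int_\R x^2|K(x)|\,dx<\infty$, and $0<h_n\to0$. In particular $K\in L^1\cap L^2$. Put
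\[
Y_i=2\Big(f(X_i)-\int_\R f^2(x)\,dx\Big),\qquad S_n=\frac12\sum_{i=1}^nY_i .
\]

\begin{theorem}\label{thm}
Let $\gamma\in(0,1]$ and $r\in\{1,2\}$. Suppose that the process (\ref{lp}) has a bounded density $f$, that $\sum_{i=0}^\infty|a_i|^\gamma<\infty$ and $\int_\R|\lambda|^{2\gamma}|\phi_\varepsilon(\lambda)|^2\,d\lambda<\infty$, and that
\begin{equation}\label{mom}
\|e^{\iota\lambda\varepsilon_1}-\phi_\varepsilon(\lambda)\|_{2r}\le c\,|\lambda|^\gamma,\qquad\lambda\in\R .
\end{equation}
Then, for all $n\ge2$,
\begin{equation}\label{r1}
\Big|\E T_n(h_n)-\int_\R f^2(x)\,dx\Big|\le c\Big(\frac1n+h_n^{2\gamma}\Big),
\end{equation}
\begin{equation}\label{r2}
\Big\|T_n(h_n)-\E T_n(h_n)-\frac1n\sum_{i=1}^nY_i\Big\|_r\le c\Big(\frac1{n\sqrt{h_n}}+\frac{h_n^\gamma}{\sqrt n}\Big).
\end{equation}
The limit $\sigma^2=\lim_{n\to\infty}n^{-1}\Var(S_n)$ exists and is finite, and if $nh_n\to\infty$, then
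\begin{equation}\label{r3}
\sqrt n\,\big[T_n(h_n)-\E T_n(h_n)\big]\overset{\mathcal L}{\longrightarrow}N(0,4\sigma^2).
\end{equation}
\end{theorem}

\begin{remark}
The case $r=2$ contains Theorem 2.1 of Sang, Sang and Xu (2018) in full. The hypotheses are the same, since (\ref{mom}) is then equivalent to their condition $\E|e^{\iota\lambda\varepsilon_1}-\phi_\varepsilon(\lambda)|^4\le c(|\lambda|^{4\gamma}\wedge1)$. Their conclusions are (\ref{r1}), (\ref{r3}) and the bound
\[
c\Big(\frac1{n^2h_n}+\frac{\eta_{n,\gamma}}{n^2}+\frac{h_n^{2\gamma}}n\Big),\qquad\eta_{n,\gamma}=\sum_{\ell=0}^n\sum_{i=\ell}^\infty|a_i|^\gamma,
\]
for the square of the left side of (\ref{r2}). Thus the middle term can be dropped.
\end{remark}

\begin{remark}
The case $r=1$ implies the estimates and the limit law in Theorem 2.2 of that paper. It does not need $\widehat K\in L^1$, and it replaces $\sqrt n\,h_n\to\infty$ by $nh_n\to\infty$. It also implies the estimates and the limit law in Theorem 1.1 of Xiong and Xu (2024). They assume three nonzero coefficients and either $\int_\R|\lambda|^{3\gamma}|\phi_\varepsilon(\lambda)|^2\,d\lambda<\infty$ or $\sup_\lambda|\lambda|^\gamma|\widehat K(\lambda)|<\infty$, and their bound has the additional term $n^{-3/2}h_n^{-1}$. These two theorems, unlike Theorem 2.1 of Sang, Sang and Xu (2018), also state that $\sigma^2>0$. We make no such claim, because it can fail under our hypotheses (Example \ref{ex2}).
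\end{remark}

If $h_n$ has order $n^{-2/(4\gamma+1)}$, then $h_n^{2\gamma}$ and $1/(n\sqrt{h_n})$ both have order $n^{-4\gamma/(4\gamma+1)}$. Since $\|S_n\|_2=O(\sqrt n)$, the theorem has the following consequence.

\begin{corollary}\label{cor}
Let the hypotheses of Theorem \ref{thm} hold with $r=1$, and let $h_n$ have order $n^{-2/(4\gamma+1)}$. If $\gamma\le1/4$, then $T_n(h_n)-\int_\R f^2(x)\,dx=O_P(n^{-4\gamma/(4\gamma+1)})$. If $\gamma>1/4$, then (\ref{r3}) holds with $\int_\R f^2(x)\,dx$ in place of $\E T_n(h_n)$.
\end{corollary}

\section{Examples}\label{example}

\begin{example}[Symmetric stable innovations]
Let $\phi_\varepsilon(\lambda)=e^{-|\lambda|^\alpha}$ with $0<\alpha\le2$, and let $0<\sum_i|a_i|^{\alpha/2}<\infty$. Since $1-|\phi_\varepsilon(\lambda)|^2\le2|\lambda|^\alpha$, Theorem \ref{thm} applies with $r=1$ and $\gamma=\alpha/2$. Corollary \ref{cor} gives the central limit theorem around the true value for $\alpha>1/2$, and the rate $n^{-2\alpha/(2\alpha+1)}$ otherwise.
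\end{example}

\begin{example}[A degenerate limit]\label{ex2}
Let $X_n=\varepsilon_n$ be uniform on $[0,1]$, and let $K$ be the standard normal density. For $\gamma<1/2$ the hypotheses of Theorem \ref{thm} hold, and so do those of Theorem 2.2 of Sang, Sang and Xu (2018). Here $f(X_i)=1$ almost surely, so $\sigma^2=0$ and the limit in (\ref{r3}) is the point mass at zero.
\end{example}

\section{Proofs}\label{proofs}

Let $\F_k=\sigma(\varepsilon_i:i\le k)$ and $\Pj_kZ=\E[Z|\F_k]-\E[Z|\F_{k-1}]$. We quote two results on martingale differences $d_j$. By the inequality of Burkholder (1973), followed by Minkowski's inequality,
\begin{equation}\label{burk}
\Big\|\sum_jd_j\Big\|_s\le c_s\Big(\sum_j\|d_j\|_s^2\Big)^{1/2},\qquad 2\le s<\infty .
\end{equation}
If the $d_j$ are real, stationary, ergodic and square integrable, then $n^{-1/2}\sum_{j=1}^nd_j$ converges in law to $N(0,\E d_1^2)$ [Billingsley (1961); Ibragimov (1963)]. The first lemma transfers these facts to functions of the innovations.

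\begin{lemma}\label{lma1}
Let $Z_j=F(\varepsilon_j,\varepsilon_{j-1},\dots)$ be bounded, complex valued and centered, and let $V_n=Z_1+\dots+Z_n$.

(i) For $2\le s<\infty$, $\|V_n\|_s\le c_s\sqrt n\sum_{\ell\ge0}\|\Pj_0Z_\ell\|_s$.

(ii) If $Z_j$ is real and $\sum_{\ell\ge0}\|\Pj_0Z_\ell\|_2<\infty$, then $n^{-1}\E V_n^2$ has a finite limit $\tau^2$, and $V_n/\sqrt n$ converges in law to $N(0,\tau^2)$.
\end{lemma}

\begin{proof}
By backward martingale convergence and the zero-one law, $Z_j=\sum_{\ell\ge0}\Pj_{j-\ell}Z_j$ in $L^s$. Hence
\[
V_n=\sum_{\ell\ge0}\ \sum_{k=1-\ell}^{n-\ell}\Pj_kZ_{k+\ell}.
\]
Applying (\ref{burk}) to each inner sum gives (i). In (ii), the variables $d_k=\sum_{\ell\ge0}\Pj_kZ_{k+\ell}$ are stationary ergodic martingale differences in $L^2$. Moving the range of the inner sum to $1\le k\le n$ changes it by $2(\ell\wedge n)$ orthogonal terms. By dominated convergence,
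\[
\frac1{\sqrt n}\Big\|V_n-\sum_{k=1}^nd_k\Big\|_2\le\sum_{\ell\ge0}\sqrt{\frac{2(\ell\wedge n)}n}\,\|\Pj_0Z_\ell\|_2\longrightarrow0 .
\]
This gives (ii) with $\tau^2=\E d_1^2$.
\end{proof}

From now on the hypotheses of Theorem \ref{thm} are in force. By the Cauchy--Schwarz inequality,
\begin{equation}\label{two}
\int_\R(1+|\lambda|^{2\gamma})\,|\phi_\varepsilon(b\lambda)\phi_\varepsilon(b'\lambda)|\,d\lambda<\infty\qquad\text{if }b,b'\ne0 .
\end{equation}
So a convergent linear combination of the innovations with at least two nonzero coefficients has a bounded density.

Fix $p\ge1$ such that $a_0,\dots,a_{p-1}$ include two nonzero coefficients, or the only nonzero one if there is just one (the i.i.d.\ case). Then $\sum_{k<p}a_k\varepsilon_{j-k}$ has a bounded density $q$; in the i.i.d.\ case $q=f$. The conditional density of $X_j$ given $\F_{j-p}$ is
\[
f_j(x)=q(x-W_j),\qquad W_j=\sum_{k\ge p}a_k\varepsilon_{j-k}.
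\]
Define $\mu_j$ and $\rho_j$ by (\ref{split}). Put $w=0$ in the i.i.d.\ case, where $W_j=0$, and $w(\lambda)=(1+|\lambda|^\gamma)|\widehat q(\lambda)|$ otherwise. Then $w\in L^1\cap L^2$ by (\ref{two}). Since $\widehat\rho_j(\lambda)=\widehat q(\lambda)(e^{\iota\lambda W_j}-\E e^{\iota\lambda W_j})$, we have
\begin{equation}\label{triv}
|\widehat\mu_j|\le2,\qquad|\widehat\rho_j|\le2w .
\end{equation}

\begin{lemma}\label{lma2}
(i) For all $m\ge1$ and $\lambda\in\R$,
\[
\Big\|\sum_{j=1}^m\widehat\mu_j(\lambda)\Big\|_{2r}\le c\sqrt m,\qquad\Big\|\sum_{j=1}^m\widehat\rho_j(\lambda)\Big\|_{2r}\le c\sqrt m\,w(\lambda).
\]

(ii) For every bounded integrable $v:\R\to\R$, $\sum_{\ell\ge0}\|\Pj_0v(X_\ell)\|_2\le c\,\|v\|_{L^2}$, with $c$ independent of $v$.
\end{lemma}

\begin{proof}
By independence of the innovations,
\[
\Pj_0e^{\iota\lambda X_\ell}=\Big[\prod_{k<\ell}\phi_\varepsilon(a_k\lambda)\Big]\big(e^{\iota\lambda a_\ell\varepsilon_0}-\phi_\varepsilon(a_\ell\lambda)\big)\,e^{\iota\lambda\sum_{k>\ell}a_k\varepsilon_{\ell-k}} .
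\]
This has modulus at most $2$. For $\ell\ge p$ the product contains the factor $\widehat q(\lambda)$, so (\ref{mom}) gives
\begin{equation}\label{proj}
\|\Pj_0e^{\iota\lambda X_\ell}\|_{2r}\le c\,|a_\ell|^\gamma w(\lambda),\qquad\ell\ge p .
\end{equation}
In the i.i.d.\ case both sides vanish. Because $\widehat f_\ell(\lambda)=\E[e^{\iota\lambda X_\ell}|\F_{\ell-p}]$,
\[
\Pj_0\widehat\mu_\ell(\lambda)=1_{\{\ell<p\}}\Pj_0e^{\iota\lambda X_\ell},\qquad\Pj_0\widehat\rho_\ell(\lambda)=1_{\{\ell\ge p\}}\Pj_0e^{\iota\lambda X_\ell}.
\]
Now (i) follows from Lemma \ref{lma1}(i) and $\sum_\ell|a_\ell|^\gamma<\infty$.

In (ii), each term with $\ell<p$ is at most $\|v(X_\ell)\|_2\le\|f\|_{L^\infty}^{1/2}\|v\|_{L^2}$. For $\ell\ge p$, the conditional laws of $X_\ell$ given $\F_0$ and given $\F_{-1}$ are mixtures of translates of $q$, so they have bounded densities. Plancherel's theorem gives
\[
\Pj_0v(X_\ell)=\frac1{2\pi}\int_\R\overline{\widehat v(\lambda)}\;\Pj_0e^{\iota\lambda X_\ell}\,d\lambda .
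\]
By (\ref{proj}), its norm is at most $c|a_\ell|^\gamma\int_\R|\widehat v|\,w\,d\lambda\le c|a_\ell|^\gamma\|v\|_{L^2}\|w\|_{L^2}$. Summing over $\ell$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Write $h=h_n$, $K_h(x)=K(x/h)/h$ and $u=K_h*f-f$. The indices $i,j$ range over $1,\dots,n$.

\medskip\noindent\textbf{Step 1.} \emph{The decomposition.}
For finite signed measures define the symmetric bilinear form
\[
B(\nu,\nu')=\iint K_h(x-y)\,\nu(dx)\,\nu'(dy)=\int_\R(K_h*\nu)\,d\nu' .
\]
Then $n(n-1)T_n(h)=\sum_{i\ne j}B(\delta_{X_i},\delta_{X_j})$. Insert (\ref{split}) in both arguments and use $B(f,\nu)=\int_\R(f+u)\,d\nu$. This gives
\begin{equation}\label{dec}
T_n(h)-\int_\R f^2\,dx-\frac1n\sum_jY_j=\int_\R uf\,dx+\frac{2L}n+\frac{M+N+R}{n(n-1)},
\end{equation}
where
\begin{align*}
L&=\sum_j\big[u(X_j)-\E u(X_j)\big],&M&=\sum_{|i-j|\ge p}B(\mu_i,\mu_j),\\
N&=\sum_{0<|i-j|<p}B(\mu_i,\mu_j),&R&=\sum_{i\ne j}B(2\mu_i+\rho_i,\rho_j).
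\end{align*}

\medskip\noindent\textbf{Step 2.} \emph{The terms containing $u$.}
By symmetry, $\widehat K(t)-1=\int_\R(\cos tx-1)K(x)\,dx$. So both $|\widehat K(t)-1|$ and its square are at most $c(1\wedge t^2)\le c|t|^{2\gamma}$. Also $\widehat u(\lambda)=(\widehat K(h\lambda)-1)\phi(\lambda)$, and $|\phi(\lambda)|\le|\phi_\varepsilon(a_k\lambda)|$ for any $k$ with $a_k\ne0$. By Plancherel's theorem,
\begin{equation}\label{eu}
\Big|\int_\R uf\,dx\Big|+\|u\|_{L^2}^2\le c\,h^{2\gamma}\int_\R|\lambda|^{2\gamma}|\phi(\lambda)|^2\,d\lambda\le c\,h^{2\gamma}.
\end{equation}
Lemmas \ref{lma1}(i) and \ref{lma2}(ii) then give
\begin{equation}\label{eL}
\|L\|_2\le c\sqrt n\,h^\gamma .
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{The term $M$.}
The random function $G_j=K_h*\sum_{i\le j-p}\mu_i$ is bounded and $\F_{j-p}$-measurable. We have $M=2\sum_j\xi_j$, where
\[
\xi_j=\int_\R G_j\,d\mu_j=G_j(X_j)-\E[G_j(X_j)|\F_{j-p}].
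\]
Since $\xi_j$ is $\F_j$-measurable and $\E[\xi_j|\F_{j-p}]=0$, we have $\E\xi_i\xi_j=0$ for $|i-j|\ge p$. By $f_j\le\|q\|_{L^\infty}$, Plancherel's theorem and Lemma \ref{lma2}(i),
\[
\E\xi_j^2\le\E\int_\R G_j^2f_j\,dx\le c\int_\R|\widehat K(h\lambda)|^2\,\E\Big|\sum_{i\le j-p}\widehat\mu_i(\lambda)\Big|^2d\lambda\le\frac{cn}h .
\]
Therefore
\begin{equation}\label{eM}
\E M=0,\qquad\E M^2\le4(2p-1)\sum_j\E\xi_j^2\le\frac{cn^2}h .
\end{equation}

\medskip\noindent\textbf{Step 4.} \emph{The term $N$.}
Let $0<m<p$ and put $a_k=0$ for $k<0$. Then $X_j-X_{j-m}=\sum_{k\ge0}(a_k-a_{k-m})\varepsilon_{j-k}$. These coefficients add up to zero, because $\sum_k|a_k|<\infty$. They do not all vanish, as the first $k$ with $a_k\ne0$ shows. So at least two are nonzero, and $X_j-X_{j-m}$ has a bounded density by (\ref{two}). Hence
\[
\E|K_h(X_i-X_j)|\le c,\qquad\E K_h^2(X_i-X_j)\le\frac ch,\qquad0<|i-j|<p .
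\]
Moreover, $|B(\nu,f_j)|\le\|K\|_{L^1}\|q\|_{L^\infty}$ for every probability measure $\nu$. Thus $B(\mu_i,\mu_j)$ differs from $K_h(X_i-X_j)$ by at most $3\|K\|_{L^1}\|q\|_{L^\infty}$. As $N$ has fewer than $2pn$ terms and $h$ is bounded,
\begin{equation}\label{eN}
\|N\|_1\le cn,\qquad\|N\|_2\le\frac{cn}{\sqrt h}.
\end{equation}

\medskip\noindent\textbf{Step 5.} \emph{The term $R$.}
The functions $K_h*(2\mu_i+\rho_i)$ and $\rho_j$ are bounded and integrable. Apply Plancherel's theorem, and add and subtract the diagonal:
\[
R=\frac1{2\pi}\int_\R\widehat K(h\lambda)\bigg[\Big(\sum_i(2\widehat\mu_i+\widehat\rho_i)\Big)\overline{\Big(\sum_j\widehat\rho_j\Big)}-\sum_j(2\widehat\mu_j+\widehat\rho_j)\,\overline{\widehat\rho_j}\bigg](\lambda)\,d\lambda .
\]
By $\|ZZ'\|_r\le\|Z\|_{2r}\|Z'\|_{2r}$ and Lemma \ref{lma2}(i), the product of the two sums has $L^r$ norm at most $cn(1+w)w$. By (\ref{triv}), so does the diagonal sum. Since $|\widehat K|\le\|K\|_{L^1}$, Minkowski's inequality yields
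\begin{equation}\label{eR}
\|R\|_r\le cn\int_\R(w+w^2)\,d\lambda\le cn .
\end{equation}

\medskip\noindent\textbf{Step 6.} \emph{Conclusion.}
Take expectations in (\ref{dec}). We have $\E L=\E M=0$, and $|\E N|+|\E R|\le cn$ by (\ref{eN}) and (\ref{eR}). Together with (\ref{eu}), this proves (\ref{r1}).

Next subtract from (\ref{dec}) its expectation. By (\ref{eL})--(\ref{eR}), the left side of (\ref{r2}) is at most
\[
\frac{2\|L\|_2}n+\frac{2(\|M\|_2+\|N\|_2+\|R\|_r)}{n(n-1)}\le c\Big(\frac{h^\gamma}{\sqrt n}+\frac1{n\sqrt h}\Big).
\]

Finally, Lemma \ref{lma2}(ii) with $v=f$ and Lemma \ref{lma1}(ii) show that $\sigma^2$ exists and is finite, and that $S_n/\sqrt n$ converges in law to $N(0,\sigma^2)$. If $nh_n\to\infty$, then (\ref{r2}) shows that $\sqrt n\,[T_n(h_n)-\E T_n(h_n)]-2S_n/\sqrt n$ tends to $0$ in $L^r$. This proves (\ref{r3}).
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
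\item Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a Ser. A} 50, 381--393.
\item Billingsley, P. (1961). The Lindeberg--L\'evy theorem for martingales. \emph{Proc. Amer. Math. Soc.} 12, 788--792.
\item Burkholder, D. L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 19--42.
\item Gin\'e, E. and Nickl, R. (2008). A simple adaptive estimator of the integrated square of a density. \emph{Bernoulli} 14, 47--61.
\item Hall, P. and Marron, J. S. (1987). Estimation of integrated squared density derivatives. \emph{Statist. Probab. Lett.} 6, 109--115.
\item Hannan, E. J. (1979). The central limit theorem for time series regression. \emph{Stochastic Process. Appl.} 9, 281--289.
\item Hsing, T. and Wu, W. B. (2004). On weighted $U$-statistics for stationary processes. \emph{Ann. Probab.} 32, 1600--1631.
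\item Ibragimov, I. A. (1963). A central limit theorem for a class of dependent random variables. \emph{Theory Probab. Appl.} 8, 83--89.
\item K\"allberg, D., Leonenko, N. and Seleznjev, O. (2014). Statistical estimation of quadratic R\'enyi entropy for a stationary $m$-dependent sequence. \emph{J. Nonparametr. Stat.} 26, 385--411.
\item Sang, H., Sang, Y. and Xu, F. (2018). Kernel entropy estimation for linear processes. \emph{J. Time Series Anal.} 39, 563--591. arXiv:1712.00196.
\item Wu, W. B. (2007). Strong invariance principles for dependent random variables. \emph{Ann. Probab.} 35, 2294--2320.
\item Wu, W. B. and Mielniczuk, J. (2002). Kernel density estimation for linear processes. \emph{Ann. Statist.} 30, 1441--1459.
\item Xiong, Y. and Xu, F. (2024). Kernel entropy estimation for linear processes II. arXiv:2403.19395.
\end{list}

\end{document}
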